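\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sT}{{\sf T}}
\newcommand{\ob}{{\sf b}}
\newcommand{\normal}{{\sf N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\GOE}{{\rm GOE}}
\newcommand{\spr}{{\rm spr}}
\newcommand{\dv}{{\rm div}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{State Evolution for Non-Separable Approximate Message Passing:\\ Dimension-Free and Uniform-in-Time Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate Message Passing (AMP) alternates multiplications by a random matrix with nonlinear maps. State evolution predicts that its iterates are close to a Gaussian process. Berthier, Montanari and Nguyen proved this for Gaussian matrices and Lipschitz non-separable maps: in dimension $n$, after a fixed number of steps, the error is $o(\sqrt n)$. Later quantitative results either depend on the conditioning of the covariance and stop after $O(\log n)$ steps, or concern separable maps and stop before $n$ steps.

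We prove two extensions. First, under the Lipschitz assumption alone, we bound the error independently of $n$ and of the conditioning of the covariance, which may be singular. Second, under an explicit stability criterion and a continuity condition on the Jacobians, we show that the error is $O((\log n)^{3/2})$ \emph{for all iterations simultaneously}, and that AMP converges geometrically at fixed $n$. In particular, Bolthausen's iteration converges to an exact solution of the TAP equations whenever the de Almeida--Thouless condition holds strictly.
\end{abstract}

\section{Introduction}

Approximate Message Passing serves both as an estimation algorithm and as a proof device in high-dimensional statistics and spin glass theory. Given $A\in\R^{m\times n}$ with i.i.d.\ $\normal(0,1/m)$ entries, and maps $e_t:\R^n\to\R^n$, $g_t:\R^m\to\R^m$, it computes
\begin{equation}\label{eq:amp}
v^t=Ae_t(u^t)-\ob_t\,g_{t-1}(v^{t-1}),\qquad u^{t+1}=A^\sT g_t(v^t)-{\sf d}_t\,e_t(u^t),
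\end{equation}
starting from a deterministic $u^0$, with $g_{-1}=0$. For the right choice of the Onsager coefficients $\ob_t,{\sf d}_t$, the iterates resemble Gaussian vectors $U^t,V^t$ whose covariances obey a deterministic recursion, called \emph{state evolution}. All these vectors have norm of order $\sqrt n$.

Berthier, Montanari and Nguyen \cite{BMN} proved state evolution for Lipschitz maps that need not act coordinatewise, in the limit $n\to\infty$ with $t$ fixed. The strongest quantitative form of their theorem that we know of is due to Reeves \cite{Ree}, who couples the iterates to the Gaussian process with a dimension-free error. It has two limitations.
\begin{itemize}
\item The covariance across iterations must be invertible, and the bound grows with its condition number. The degenerate case, which was the main difficulty in \cite{BMN}, is excluded.
\item The bound grows exponentially with $t$, even when state evolution converges. It therefore stops after $O(\log n)$ steps, and does not say whether the algorithm converges on a given matrix.
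\end{itemize}
This paper removes the first limitation (Theorem \ref{thm:asym1}). The second cannot be removed in general, and we remove it in the stable regime (Theorem \ref{thm:asym2}). There, with high probability,
\[
\sup_{t\ge0}\big(\|u^t-U^t\|+\|v^t-V^t\|\big)\le C(\log n)^{3/2}.
\]
Stability means that a scalar of de Almeida--Thouless (AT) type and the spectral radius of an explicit $2\times2$ matrix are both less than one. We assume neither convexity nor small Lipschitz constants. The proofs rest on two ideas.
\begin{enumerate}
\item We match the iterates to the Gaussian process only up to a rotation that depends on the whole trajectory. This avoids inverting a covariance. A concentration inequality that is uniform over the orthogonal group then removes the rotation at a dimension-free cost.
\item We show that, near a late iterate, AMP contracts \emph{every} perturbation. A perturbation splits into a bulk part, controlled by free probability, and a part of small metric entropy. The second part obeys the same triangular linear system as the error in the first step.
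\end{enumerate}

Two examples follow. Section \ref{sec:related} discusses the literature. Sections \ref{sec:main} and \ref{sec:sym} state the results for rectangular and symmetric matrices, Sections \ref{sec:proof} and \ref{sec:asym} prove them, and Section \ref{sec:app} treats the examples. The results we quote are collected in Appendix \ref{app:tools}.

\subsection{Vignette \#1: The TAP equations}

Let $A\sim\GOE(n)$ and $\beta,{\sf h}>0$. Let $q$ solve $q=\E\tanh^2({\sf h}+\beta\sqrt q\,\gamma)$, where $\gamma\sim\normal(0,1)$. Bolthausen \cite{Bol} proposed to solve the TAP equations of the Sherrington--Kirkpatrick model by iterating
\begin{equation}\label{eq:tap}
s^{t+1}=\tanh\big({\sf h}+\beta As^t-\beta^2(1-q)s^{t-1}\big),\qquad s^0=\sqrt q\,{\bf 1},\quad s^{-1}=0 .
\end{equation}
He proved that the iterates form a Cauchy sequence if $n\to\infty$ is taken first, exactly when
\begin{equation}\label{eq:AT}
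\lambda_{\rm AT}\equiv\beta^2\,\E\cosh^{-4}({\sf h}+\beta\sqrt q\,\gamma)\le1 .
\end{equation}
This yields approximate solutions. Corollary \ref{cor:sk} reverses the order of the limits. Whenever $\lambda_{\rm AT}<1$, with high probability \eqref{eq:tap} converges at fixed $n$ to an exact solution.

\subsection{Vignette \#2: Least squares over a convex set}

We observe $y=A\theta_0+w$, where $\theta_0$ belongs to a closed convex set $\mathcal K$. With ${\sf P}_{\mathcal K}$ the projection onto $\mathcal K$, the associated AMP algorithm is
\begin{equation}\label{eq:cs}
r^t=y-A\hat\theta^t+b_tr^{t-1},\qquad\hat\theta^{t+1}={\sf P}_{\mathcal K}(\hat\theta^t+A^\sT r^t),\qquad\hat\theta^0=0,\quad r^{-1}=0 .
\end{equation}
In \cite[Section 7.2]{BMN} its asymptotic risk is shown to decay geometrically to the noise level once $m$ exceeds the statistical dimension of the tangent cone, and a non-asymptotic version is asked for. Corollary \ref{cor:cs} gives one for every $\mathcal K$. It also shows that our stability criterion holds throughout this range of $m$.

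\section{Further related work}\label{sec:related}

State evolution for separable maps goes back to \cite{Bol,BM}. The non-separable theory of \cite{BMN} was extended to graph-indexed iterations in \cite{GB}, and to non-Gaussian matrices, for restricted classes of maps, in \cite{LWF}. Rush and Venkataramanan \cite{RV} gave finite-sample bounds for separable maps and $o(\log n/\log\log n)$ steps. The coupling of Reeves \cite{Ree} is the closest predecessor of Theorem \ref{thm:asym1}. It also covers general first-order methods with memory, which we do not consider.

Li and Wei \cite{LW22,LW24} and Li, Fan and Wei \cite{LFW} reach $n/{\rm polylog}(n)$ steps in several separable problems, with empirical Onsager coefficients. For sparse and robust regression their relative error is $(t\log^2n/n)^{1/3}$. We borrow their decomposition of an iterate into a combination of Gaussian vectors and a residual. Lemma \ref{lem:cond} is a form of Bolthausen's conditioning, and variants of it appear in \cite{LW22,Ree}.

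At fixed $n$, Celentano, Fan and Mei \cite{CFM} studied $\mathbb Z_2$-synchronization. They proved that AMP is locally stable at the TAP minimizer, and that it converges when the signal is strong enough. Celentano \cite{Cel} conditioned on finitely many AMP steps in order to study a neighborhood of the last iterate, and we follow this two-stage plan. Those arguments use the local convexity of a free energy, which has no counterpart for general maps. We use the strong asymptotic freeness theorem of Fan, Sun and Wang \cite{FSW} instead.

Lemma \ref{lem:rot} is in the spirit of Schechtman's uniform deviation bound for norms \cite{Sch}. Its proof uses the Maurey--Pisier interpolation \cite{Pis}.

\section{Main results}\label{sec:main}

\subsection{Definitions}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\spr$ for the spectral radius. The letter $\gamma$ denotes a standard Gaussian vector, independent of everything else. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$.

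Let $h:\R^d\to\R^d$ be $L$-Lipschitz. Let $\cJ_h(z,r)$ be the smallest closed convex set of matrices that contains the Jacobian $\nabla h(x)$ for almost every $x$ in the ball $\{\|x-z\|<r\sqrt d\}$. It increases with the ball, its elements have norm at most $L$, and it contains $\nabla h(z)$ for almost every $z$. For $x,y$ in the ball,
\begin{equation}\label{eq:mvt}
h(x)-h(y)=J(x-y)\quad\text{for some }J\in\cJ_h(z,r).
\end{equation}
To see this, integrate along almost every nearby parallel segment and use compactness.

A sequence of maps $h$, indexed by $d$, is \emph{regular at scale} $\tau=\tau(d)$ if, for $Z\sim\normal(0,\tau^2I_d)$ and each $v\in\{\gamma,Z,h(Z)\}$,
\begin{equation}\label{eq:reg}
\lim_{r\to0}\limsup_{d\to\infty}\frac1{\sqrt d}\,\E\sup_{J,J'\in\cJ_h(Z,r)}\Big(\|(J-J')v\|+\|(J-J')^\sT v\|\Big)=0 .
\end{equation}
This allows kinks. The next statement, proved in Appendix \ref{app:reg}, covers soft and block thresholding, sliding-window denoisers, and singular value thresholding.

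\begin{prop}\label{prop:reg}
The following maps are regular at every scale bounded away from $0$ and $\infty$.
\begin{enumerate}[label=(\alph*)]
\item Local maps $h(x)_j=\varphi_j((x+\theta)_{S_j})+\theta'_j$. Here each $S_j$ is a tuple of at most $C$ distinct indices, each index occurs in at most $C$ tuples, and $\|\theta\|_\infty,\|\theta'\|_\infty\le C$. The $\varphi_j$ come from a fixed finite family of Lipschitz functions, each $C^1$ off a closed null set.
\item Spectral maps $h(X)=\sqrt{d_1}\,\varphi((X+\Theta)/\sqrt{d_1})+\Theta'$ on $\R^{d_1\times d_2}$, with $d_1\asymp d_2$ and $\|\Theta\|,\|\Theta'\|\le C\sqrt{d_1}$. Here $\varphi$ acts on singular values. It is a fixed odd Lipschitz function, $C^1$ off a finite set that does not contain $0$.
\end{enumerate}
\end{prop}

Finally, let $m$ be the number of rows of $A$. Put $J=\nabla h(\tau\gamma)$, $\psi^2=\E\|h(\tau\gamma)\|^2/m$ and $\hat h=h(\tau\gamma)/\psi$. The \emph{stability parameters} of $h$ are
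\begin{equation}\label{eq:M}
\lambda(h,\tau)=\frac1m\E\|J\|_F^2,\qquad
M(h,\tau)=\frac1m\E\begin{pmatrix}\<\hat h,J\gamma\>&\<\hat h,J\hat h\>\\ \<\gamma,J\gamma\>-\Tr J&\<\gamma,J\hat h\>\end{pmatrix}.
\end{equation}

\subsection{State evolution}

We define state evolution at finite $n$, so no limits need to exist. Set $U^0=u^0$. Let $(U^t)_{t\ge1}$ and $(V^t)_{t\ge0}$ be independent centered Gaussian processes with
\[
\E\,V^s(V^t)^\sT=\frac1m\E\<e_s(U^s),e_t(U^t)\>\,I_m,\qquad
\E\,U^{s+1}(U^{t+1})^\sT=\frac1m\E\<g_s(V^s),g_t(V^t)\>\,I_n .
\]
Let $\tau_t^2$ and $\sigma_t^2$ be the variances of the entries of $U^t$ and $V^t$. As in \cite{BMN}, the Onsager coefficients are deterministic: $\ob_t=\E\,\dv e_t(U^t)/m$ and ${\sf d}_t=\E\,\dv g_t(V^t)/m$. If a variance vanishes, the Jacobian in this formula may be replaced by any matrix of norm at most $L$.

\begin{thm}\label{thm:asym1}
There is a universal constant $C$ with the following property. Assume that all $e_t,g_t$ are $L$-Lipschitz. Let $N=m+n$, $1\le T\le N/6$ and $1\le\zeta\le\sqrt N$, and set
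\[
\tau_*=\max_{1\le t\le T}(\tau_t\vee\sigma_{t-1}),\qquad L_*=L\sqrt{N/m},\qquad\Lambda=\Big(1+\sqrt2+C\,\frac{\sqrt T+\zeta}{\sqrt N}\Big)L_* .
\]
Then there is a coupling under which, with probability at least $1-e^{-\zeta^2}$, for all $1\le t\le T$,
\[
\|u^t-U^t\|+\|v^{t-1}-V^{t-1}\|\le C\tau_*(1+L_*\sqrt T)(T+\zeta)\sum_{j=0}^{2t-1}\Lambda^j .
\]
\end{thm}

For fixed $T$, it follows by Gaussian concentration that the pseudo-Lipschitz observables of \cite{BMN} are within $O_{\rm P}(n^{-1/2})$ of their expectations under $(U,V)$. Under the hypotheses of \cite{BMN}, our covariances and coefficients differ from theirs by $o(1)$. Thus Theorem \ref{thm:asym1} contains \cite[Theorem 1]{BMN}.

For the infinite horizon we consider a sequence of problems with $m/n\to\delta\in(0,\infty)$. The constants $L,t_0,C_0$ and $\vartheta_0<1$ below do not depend on $n$.
\begin{enumerate}[label=\textbf{(B\arabic*)}]
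\item All $e_t,g_t$ are $L$-Lipschitz, and $e_t=e$, $g_t=g$ for $t\ge t_0$.
\item There are $\bar\tau,\bar\sigma\in[1/C_0,C_0]$ such that $|\tau_t-\bar\tau|+|\sigma_{t-1}-\bar\sigma|\le C_0\vartheta_0^t$ for all $t\ge1$.
\item $e$ is regular at scale $\bar\tau$, and $g$ is regular at scale $\bar\sigma$.
\item $\limsup_n\lambda(g,\bar\sigma)\lambda(e,\bar\tau)<1$ and $\limsup_n\spr\big(M(g,\bar\sigma)M(e,\bar\tau)\big)<1$.
\end{enumerate}
None of these assumptions involves the random matrix.

\begin{thm}\label{thm:asym2}
Under (B1)--(B4) there are constants $C$ and $\vartheta<1$, and a coupling, such that w.h.p.
\[
\sup_{t\ge0}\big(\|u^t-U^t\|+\|v^t-V^t\|\big)\le C(\log n)^{3/2},
\]
and $\|u^{t+1}-u^t\|+\|v^{t+1}-v^t\|\le C\vartheta^t\sqrt n$ for all $t\ge1$.
\end{thm}

Data-dependent Onsager coefficients change the linearized dynamics, and Theorem \ref{thm:asym2} makes no claim about them.

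\section{Symmetric AMP}\label{sec:sym}

Let $A\sim\GOE(n)$, with off-diagonal variance $1/n$ and diagonal variance $2/n$. Given a deterministic $x^0$ and $L$-Lipschitz maps $f_t:\R^n\to\R^n$, consider
\begin{equation}\label{eq:sym}
x^{t+1}=Am^t-\ob_tm^{t-1},\qquad m^t=f_t(x^t),\qquad m^{-1}=0 .
\end{equation}
State evolution is the centered Gaussian process $(Z^t)_{t\ge1}$ with $\E Z^s(Z^t)^\sT=K_{s,t}I_n$, where $Z^0=x^0$ and
\[
K_{s+1,t+1}=\frac1n\E\<f_s(Z^s),f_t(Z^t)\>,\qquad\tau_t^2=K_{t,t},\qquad\ob_t=\frac1n\E\,\dv f_t(Z^t).
\]
If $Z^t$ is deterministic, $\ob_t$ is any number in $[-L,L]$.

\begin{thm}\label{thm:sym1}
There is a universal constant $C$ with the following property. Let $1\le T\le n/3$ and $1\le\zeta\le\sqrt n$, and set
\[
\tau_*=\max_{1\le t\le T}\tau_t,\quad\eta=\tau_*(1+L\sqrt T)(T+\zeta),\quad\varepsilon_n=\frac{\sqrt T+\zeta}{\sqrt n},\quad\Lambda=(1+\sqrt2+C\varepsilon_n)L .
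\]
Then there is a coupling under which, with probability at least $1-e^{-\zeta^2}$,
\[
\|x^t-Z^t\|\le C\eta\sum_{j=0}^{t-1}\Lambda^j\qquad\text{for all }1\le t\le T .
\]
\end{thm}

For the infinite horizon we allow period two, in order to cover \eqref{eq:amp}. The subscripts of $F_t,\bar\tau_t,\lambda_t,M_t$ are read modulo $2$, and $m=n$ in \eqref{eq:M}. Again $L,t_0,C_0$ and $\vartheta_0<1$ do not depend on $n$.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item There are maps $F_0,F_1$ such that $f_t=F_t$ for $t\ge t_0$.
\item There are $\bar\tau_0,\bar\tau_1\in[1/C_0,C_0]$ such that $|\tau_t-\bar\tau_t|\le C_0\vartheta_0^t$ for all $t\ge1$.
\item $F_t$ is regular at scale $\bar\tau_t$.
\item $\limsup_n\lambda_1\lambda_0<1$ and $\limsup_n\spr(M_1M_0)<1$, where $\lambda_t=\lambda(F_t,\bar\tau_t)$ and $M_t=M(F_t,\bar\tau_t)$.
\end{enumerate}

\begin{thm}\label{thm:sym2}
Under (A1)--(A4) there are constants $C$ and $\vartheta<1$, and a coupling, such that w.h.p.
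\[
\sup_{t\ge1}\|x^t-Z^t\|\le C(\log n)^{3/2},\qquad\|x^{t+2}-x^t\|\le C\vartheta^t\sqrt n\quad\text{for all }t\ge1 .
\]
In the homogeneous case $F_0=F_1$, $\bar\tau_0=\bar\tau_1$, the second bound also holds for $\|x^{t+1}-x^t\|$.
\end{thm}

\begin{remark}
The dependence on $n$ in Theorem \ref{thm:sym1} is optimal. Already $x^1$ has variance $2\tau_1^2$ in the direction of $m^0$, so no coupling has error $o(\tau_1)$.

The horizon $T\asymp\log n$ is optimal too. Take $f_0\equiv{\bf 1}$ and $f_t(x)=(1+2[\|x\|/\sqrt n-c_n]){\bf 1}$ for $t\ge1$. Here $[\,\cdot\,]$ is truncation to $[-\frac14,\frac14]$, and $c_n\to1$ is chosen so that $\tau_t\equiv1$. Then $\ob_t=0$, and $r_t=\|x^t\|/\sqrt n$ satisfies $r_{t+1}=r_1(1+2[r_t-c_n])$. W.h.p.\ $r_1=1+o(1)$ and $|r_1-c_n|\ge1/n$. The increments of $r_t$ are multiplied by $2r_1$ at each step until $|r_t-c_n|\ge1/4$, so state evolution fails within $O(\log n)$ steps. This example satisfies (A1)--(A3), with $\lambda_t\to0$ and $\spr(M_t)\to2$. Hence the matrix condition in (A4) cannot be omitted.
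\end{remark}

\section{Proof of Theorems \ref{thm:sym1} and \ref{thm:sym2} (Symmetric AMP)}\label{sec:proof}

We first derive the two theorems from a series of lemmas. The lemmas are proved in Section \ref{sec:lemmas}.

\subsection{Notations}

The constant $C$ may change from line to line. It is universal in Sections \ref{sec:gauss} and \ref{sec:finite}. In Section \ref{sec:infinite} it may depend on the constants in (A1)--(A4), and $n$ is taken large. We write $O(a)$ for a scalar or vector of norm at most $Ca$. A \emph{contraction} is a linear map of norm at most one. A \emph{configuration} is a family of vectors $w^1,\dots,w^T$ with $\<w^s,w^t\>=nK_{s,t}$. Any two configurations in the same space differ by an orthogonal map.

\subsection{Two Gaussian lemmas}\label{sec:gauss}

Call $y^1,\dots,y^k\in\R^n$ \emph{adaptive queries} if each $y^j$ is a function of $Ay^1,\dots,Ay^{j-1}$ and of auxiliary randomness independent of $A$.

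\begin{lem}\label{lem:cond}
Given $k\le n$ adaptive queries, one can construct, one step per query, matrices $Q,\Gamma\in\R^{n\times k}$ and a symmetric $W\in\R^{k\times k}$ such that
\begin{equation}\label{eq:AQ}
AQ=\Gamma+Q\Gamma^\sT Q+QW .
\end{equation}
The columns $q_j$ of $Q$ are orthonormal, and $y^j\in{\rm span}(q_1,\dots,q_j)$. The entries of $\Gamma$ are i.i.d.\ $\normal(0,1/n)$. The entries $(W_{ij})_{i\le j}$ are independent centered Gaussians of variance at most $1/n$.

Later queries may depend on everything constructed so far. Conditionally on the first $j$ steps, the remaining columns of $\Gamma$ and the remaining entries of $W$ keep their laws, and the compression of $A$ to $\{q_1,\dots,q_j\}^\perp$ is distributed as that of an independent $\GOE(n)$ matrix.
\end{lem}

The point of the next lemma is that $n$ does not appear in the bound.

\begin{lem}\label{lem:rot}
Let $G\in\R^{n\times k}$ have i.i.d.\ $\normal(0,1)$ entries, and let $\phi$ be $1$-Lipschitz for $\|\cdot\|_F$. For $\zeta\ge1$, with probability at least $1-e^{-\zeta^2}$,
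\[
\sup_{O\in{\rm O}(k)}|\phi(GO)-\E\phi(G)|\le C(k+\zeta).
\]
\end{lem}

\subsection{The finite horizon}\label{sec:finite}

We assume $\tau_*>0$, since otherwise $x^1=\dots=x^T=0$. Apply Lemma \ref{lem:cond}, with $k=2T$, to the queries $m^0,\dots,m^{T-1}$ followed by $T$ zero vectors. For $1\le t\le T$ define
\begin{equation}\label{eq:axi}
a^t=Q^\sT m^{t-1},\qquad\xi^t=x^t-\Gamma a^t,
\end{equation}
and set $a^0=0$, $\xi^0=0$. Apart from padding with zeros, these vectors do not depend on $T$. It suffices to approximate $x^t$ by $\Gamma w^t$ for a configuration $w$ that may depend arbitrarily on $\Gamma$.

\begin{lem}\label{lem:couple}
Let $r_1,\dots,r_T\ge\tau_*(T+\zeta)$ and $\pi\ge e^{-\zeta^2}$. Suppose that, with probability at least $1-\pi$, some configuration $w$ in $\R^{2T}$ satisfies $\|x^t-\Gamma w^t\|\le r_t$ for all $t\le T$. Then there is a coupling under which, with probability at least $1-2\pi$, we have $\|x^t-Z^t\|\le Cr_t$ for all $t\le T$.
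\end{lem}

\begin{lem}\label{lem:err}
With probability at least $1-e^{-4\zeta^2}$, we have $\|\Gamma\|\le1+C\varepsilon_n$, and there is a configuration $w_*$ in $\R^{2T}$ with the following property. For each $s\le T$ there are vectors $w^1,\dots,w^s$, with $w^s=w_*^s$, and contractions $\Pi_t:\R^n\to\R^{2T}$ such that the errors
\[
p^t=a^t-w^t,\qquad\mu^t=f_t(x^t)-f_t(\Gamma w^t)\qquad(p^0=0,\ \mu^0=0)
\]
satisfy, for $0\le t<s$,
\begin{equation}\label{eq:err}
p^{t+1}=\Pi_t\mu^t+O(\eta),\qquad\xi^{t+1}=Q(\Gamma^\sT\mu^t-\ob_tp^t)+O(\eta+\varepsilon_n\|\mu^t\|).
\end{equation}
Moreover, $\Pi_t^\sT c=Qc$ for every $c$ supported on the first $T$ coordinates.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sym1}]
Fix $s\le T$ in Lemma \ref{lem:err}. Since $x^t-\Gamma w^t=\Gamma p^t+\xi^t$, we have $\|\mu^t\|\le(1+C\varepsilon_n)L(\|p^t\|+\|\xi^t\|)$. Using $|\ob_t|\le L$ in \eqref{eq:err}, we get the entrywise inequality
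\[
\begin{pmatrix}\|p^{t+1}\|\\ \|\xi^{t+1}\|\end{pmatrix}\le(1+C\varepsilon_n)L\begin{pmatrix}1&1\\2&1\end{pmatrix}\begin{pmatrix}\|p^t\|\\ \|\xi^t\|\end{pmatrix}+C\eta\begin{pmatrix}1\\1\end{pmatrix}.
\]
The matrix has left eigenvector $(\sqrt2,1)$ with eigenvalue $1+\sqrt2$. Therefore
\begin{equation}\label{eq:crude}
\|p^t\|+\|\xi^t\|\le C\eta\sum_{j<t}\Lambda^j\qquad(t\le s).
\end{equation}
Taking $t=s$ bounds $\|x^s-\Gamma w_*^s\|$ for every $s\le T$. Now apply Lemma \ref{lem:couple}, with $2\zeta$ in place of $\zeta$ and $\pi=e^{-4\zeta^2}$.
\end{proof}

\subsection{The infinite horizon}\label{sec:infinite}

Assume (A1)--(A4). Fix $\vartheta_1<1$ strictly larger than $\vartheta_0$, $\limsup(\lambda_1\lambda_0)^{1/4}$ and $\limsup\spr(M_1M_0)^{1/2}$. Since $\lambda_t\le L^2$ and the entries of $M_t$ are at most $2L$ in modulus, Schur triangularization gives
\begin{equation}\label{eq:prod}
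\sqrt{\lambda_{t-1}\cdots\lambda_s}+\|M_{t-1}\cdots M_s\|\le C\vartheta_1^{t-s}\qquad(s\le t).
\end{equation}
Write $\cJ_t=\cJ_{F_t}$ and $\bar\ob_t=\E\,\dv F_t(\bar\tau_t\gamma)/n$.

\begin{lem}\label{lem:se}
We have $\bar\tau_{t+1}^2=\E\|F_t(\bar\tau_t\gamma)\|^2/n$. For $t\ge1$, we have $|\ob_t-\bar\ob_t|\le C\vartheta_1^t$ and $\E\|Z^{t+2}-Z^t\|^2\le C\vartheta_1^{2t}n$. In the homogeneous case the last bound also holds for $Z^{t+1}-Z^t$.
\end{lem}

We next describe how the Jacobians act on the range of $\Gamma$. For a unit vector $c\in\R^k$, let
\[
z_t(c)=\bar\tau_t\sqrt n\,\Gamma c,\qquad\nu_t(c)=\frac{F_t(z_t(c))}{\|F_t(z_t(c))\|},\qquad P_c=I-cc^\sT .
\]
Call $\Gamma$ \emph{$(\epsilon,r)$-good} if $\|\Gamma\|\le2$ and, for all $t$, all unit $c$ and all $J\in\cJ_t(z_t(c),r)$, the vector $\nu=\nu_t(c)$ is well defined and
\begin{gather}
\Tr J/n\approx\bar\ob_t,\qquad\|J\|_F^2/n\approx\lambda_t,\label{eq:G1}\\
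\|J\Gamma P_c\|\le\sqrt{\lambda_t}+\epsilon,\qquad\|P_c\Gamma^\sT J\|\le\sqrt{\lambda_t}+\epsilon,\label{eq:G2}\\
\Gamma^\sT J^\sT\nu\approx M_{t,11}c,\quad\<\nu,J\nu\>\approx M_{t,12},\quad\Gamma^\sT J\Gamma\approx\bar\ob_tI+M_{t,21}cc^\sT,\quad\Gamma^\sT J\nu\approx M_{t,22}c .\label{eq:G3}
\end{gather}
Here $\approx$ means that the difference has norm at most $\epsilon$.

\begin{lem}\label{lem:good}
Let $\Gamma\in\R^{n\times k}$ have i.i.d.\ $\normal(0,1/n)$ entries, with $3\le k\le n^{1/4}$. The constants below do not depend on $k$.
\begin{enumerate}[label=(\alph*)]
\item For each $\epsilon>0$ there are $r,c_1>0$ such that, for large $n$, $\Gamma$ is $(\epsilon,r)$-good with probability at least $1-e^{-c_1n}$.
\item For each $\omega>0$ there is $r>0$ such that w.h.p., for all $t$ and all unit $c$,
\[
\E_\gamma\sup_{J,J'\in\cJ_t(z_t(c),r)}\|(J-J')^\sT\gamma\|\le\omega\sqrt n .
\]
\end{enumerate}
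\end{lem}

For a good $\Gamma$, the system \eqref{eq:err} is nearly triangular, with diagonal blocks $\sqrt{\lambda_t}$, $M_t$, $\sqrt{\lambda_t}$. This is the origin of (A4).

\begin{lem}\label{lem:red}
There are constants $\epsilon_0>0$, $C$ and $\vartheta_2\in(\vartheta_1,1)$ for which the following deterministic statement holds. Let $\Gamma$ be $(\epsilon_0,r)$-good, and let $Q$ have orthonormal columns. Let $(c_t)$ be a $2$-periodic sequence of unit vectors with $\|Qc_{t+1}-\nu_t(c_t)\|\le\epsilon_0$. Given vectors $p^t,\xi^t$, write $N_t=\|p^t\|+\|\xi^t\|$. Suppose that, for $s\le t<s'$,
\[
\|p^{t+1}-\Pi_t\mu^t\|+\|\xi^{t+1}-Q(\Gamma^\sT\mu^t-\bar\ob_tp^t)\|\le\epsilon_0N_t+\chi_t,\qquad\mu^t=J_t(\Gamma p^t+\xi^t),
\]
where $J_t\in\cJ_t(z_t(c_t),r)$ and $\Pi_t$ is a contraction with $\Pi_t^\sT c_{t+1}=Qc_{t+1}$. Then
\[
N_{s'}\le C\vartheta_2^{s'-s}N_s+C\sum_{t=s}^{s'-1}\vartheta_2^{s'-1-t}\chi_t .
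\]
\end{lem}

We now choose the vectors $c_t$. Fix a large even integer $T_0$, independent of $n$. Set $c_t=a^t/\|a^t\|$ for $t\in\{T_0,T_0+1\}$, extend this periodically, and write $z_t=z_t(c_t)$, $\nu_t=\nu_t(c_t)$. These are determined by the first $k_0=T_0+1$ queries $m^0,\dots,m^{T_0}$. They do not change if further queries are made and $c_t$ is padded with zeros.

By \eqref{eq:crude} with $T=T_0+2$ and $\zeta=\log n$, w.h.p.\ $\|a^t-w_*^t\|+\|\xi^t\|=o(\sqrt n)$ for $t\le T_0+2$. Also $\|w_*^t\|=\tau_t\sqrt n$ and $\|w_*^{t+2}-w_*^t\|^2=\E\|Z^{t+2}-Z^t\|^2$. By (A2) and Lemma \ref{lem:se}, w.h.p.
\begin{equation}\label{eq:burn}
\begin{gathered}
\|x^{t+2}-x^t\|\le C\vartheta_1^t\sqrt n\qquad(1\le t\le T_0),\\
\|x^t-z_t\|\le C\vartheta_1^{T_0}\sqrt n,\qquad\|Qc_t-\nu_{t-1}\|\le C\vartheta_1^{T_0}\qquad(t=T_0,T_0+1),
\end{gathered}
\end{equation}
with $C$ independent of $T_0$. For the last bound, note that $Qc_t=m^{t-1}/\|m^{t-1}\|$, that $\|m^{t-1}\|=\|a^t\|\ge\sqrt n/C$, and that the first two bounds give $\|x^{t-1}-z_{t-1}\|\le C\vartheta_1^{T_0}\sqrt n$.

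Conditioning cannot be continued beyond $n$ queries. The next lemma replaces it by a statement about all perturbations at once.

\begin{lem}\label{lem:contr}
There are an even integer $R$ and a radius $r_*>0$ such that, for each sufficiently large fixed $T_0$, the following holds w.h.p. For every choice of $J_t\in\cJ_t(z_t,r_*)$, every solution of
\begin{equation}\label{eq:lin}
\mu^t=J_t\delta^t,\qquad\delta^{t+1}=A\mu^t-\bar\ob_t\mu^{t-1}\qquad(0\le t<R)
\end{equation}
satisfies $\|\delta^R\|+\|\mu^{R-1}\|\le\frac12(\|\delta^0\|+\|\mu^{-1}\|)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sym2}]
Decrease $r_*$ so that Lemma \ref{lem:good}(a) applies with $(\epsilon_0,r_*)$. Fix $\vartheta<1$ larger than $\vartheta_1$ and $2^{-1/R}$. We work on the event where $\|A\|\le3$, \eqref{eq:burn} holds, and the conclusion of Lemma \ref{lem:contr} holds. Cutting time into blocks of length $R$ shows that the propagator of \eqref{eq:lin} from time $i$ to time $j$ has norm at most $C2^{-(j-i)/R}$, with $C$ independent of $T_0$.

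\emph{Convergence.} We claim that $\|x^j-z_j\|<r_*\sqrt n/2$ for all $j\ge T_0$, provided $T_0$ is large. By \eqref{eq:burn} this holds for $j=T_0,T_0+1$. Suppose it holds up to $j=t+1$, and put $\delta^j=x^{j+2}-x^j$, $\mu^j=m^{j+2}-m^j$. For $T_0\le j<t$, \eqref{eq:mvt} gives $\mu^j=J_j\delta^j$ with $J_j\in\cJ_j(z_j,r_*)$. Moreover $\|m^{j\pm1}\|\le C\sqrt n$, so Lemma \ref{lem:se} gives
\[
\delta^{j+1}=A\mu^j-\ob_{j+2}m^{j+1}+\ob_jm^{j-1}=A\mu^j-\bar\ob_j\mu^{j-1}+O(\vartheta_1^j\sqrt n).
\]
By \eqref{eq:burn} and the bound on the propagator,
\[
\|\delta^j\|\le C\sqrt n\sum_{i=T_0}^j2^{-(j-i)/R}\vartheta_1^i\le C\vartheta^j\sqrt n\qquad(T_0\le j\le t).
\]
Summing gives $\|x^{t+2}-z_t\|\le C\vartheta^{T_0}\sqrt n$, with $C$ independent of $t$ and $T_0$. For large $T_0$ this closes the induction and proves the bound on $\|x^{t+2}-x^t\|$.

In the homogeneous case, the argument for \eqref{eq:burn} also gives $\|x^{t+1}-x^t\|\le C\vartheta_1^t\sqrt n$ for $t\le T_0$. Hence $\|z_0-z_1\|<r_*\sqrt n/2$, and all later iterates lie within $r_*\sqrt n$ of both centers. The same estimate then applies to $\delta^j=x^{j+1}-x^j$.

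\emph{The first $O(\log n)$ steps.} Fix $T_0$, large enough also that $|\ob_t-\bar\ob_t|\le\epsilon_0/2$ for $t\ge T_0$ and that the last bound in \eqref{eq:burn} is below $\epsilon_0$. Constants may now depend on $T_0$. Let $T=\zeta=\lceil\log n/\log(1/\vartheta)\rceil$, so that $\eta\le C(\log n)^{3/2}$. W.h.p.\ the conclusion of Lemma \ref{lem:err} holds and its matrix $\Gamma$ is $(\epsilon_0,r_*)$-good.

Fix $s\le T$ in that lemma, and let $N_t=\|p^t\|+\|\xi^t\|$. By \eqref{eq:crude}, $N_t\le C\eta$ for $t\le T_0\wedge s$. Suppose $N_j\le r_*\sqrt n/4$ for $T_0\le j\le t$, where $t<s$. Then $x^j$ and $\Gamma w^j$ both lie within $r_*\sqrt n$ of $z_j$. By \eqref{eq:mvt}, the errors of Lemma \ref{lem:err} satisfy $\mu^j=J_j(\Gamma p^j+\xi^j)$ with $J_j\in\cJ_j(z_j,r_*)$. Since $\varepsilon_n\to0$, \eqref{eq:err} gives the hypothesis of Lemma \ref{lem:red} with $\chi_j=C\eta$. Hence $N_{t+1}\le C'\eta=o(\sqrt n)$, with $C'$ independent of $t$ and $s$. By induction, $\|x^s-\Gamma w_*^s\|\le2N_s\le C\eta$ for all $s\le T$. Lemma \ref{lem:couple} gives a coupling with $\max_{t\le T}\|x^t-Z^t\|\le C\eta$ w.h.p.

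\emph{Later steps.} Generate $(Z^t)_{t>T}$ from its conditional law given $(Z^t)_{t\le T}$. We have $\sum_{t\ge T-1}\|x^{t+2}-x^t\|\le C\vartheta^T\sqrt n\le C/\sqrt n$. By Lemma \ref{lem:se}, the same bound holds in expectation for $Z$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of the Lemmas}\label{sec:lemmas}

\subsubsection{Proof of Lemma \ref{lem:cond}}

Obtain $q_j$ from $y^j$ by Gram--Schmidt. If $y^j$ lies in the span of the earlier vectors, choose any new orthogonal unit vector by a fixed rule. Let $P_j^\perp$ project onto $\{q_1,\dots,q_j\}^\perp$.

Suppose that, given the first $j-1$ steps, $P_{j-1}^\perp AP_{j-1}^\perp$ is a compressed GOE matrix. By rotation invariance, $P_j^\perp Aq_j$, $\<q_j,Aq_j\>$ and $P_j^\perp AP_j^\perp$ are conditionally independent. Their laws are $\normal(0,P_j^\perp/n)$, $\normal(0,2/n)$ and compressed GOE. This continues the induction. Draw fresh variables $\omega_{ij}\sim\normal(0,1/n)$ for $i<j$, and define the $j$-th column of $\Gamma$ and the new entries of $W$ by
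\[
\Gamma_j=P_j^\perp Aq_j+\frac{\<q_j,Aq_j\>}{\sqrt2}q_j+\sum_{i<j}\omega_{ij}q_i,\qquad W_{ij}=W_{ji}=-\omega_{ij},\qquad W_{jj}=(1-\sqrt2)\<q_j,Aq_j\>.
\]
Given the past, $\Gamma_j\sim\normal(0,I/n)$. For $i>j$ we have $\<q_i,Aq_j\>=\<q_i,\Gamma_j\>$ and $\<\Gamma_i,q_j\>+W_{ij}=0$. Together with symmetry and the definition of $W_{jj}$, this gives $Q^\sT AQ=Q^\sT\Gamma+\Gamma^\sT Q+W$. Also $P_k^\perp AQ=P_k^\perp\Gamma$. These two identities give \eqref{eq:AQ}.

\subsubsection{Proof of Lemma \ref{lem:rot}}

By mollification we may assume that $\phi$ is smooth with bounded Hessian. Let $\|\cdot\|_{\psi_2}$ be the subgaussian norm. Let $G'$ be an independent copy of $G$, with expectation $\E'$, and put
\[
G_\alpha=G\cos\alpha+G'\sin\alpha,\qquad\dot G_\alpha=-G\sin\alpha+G'\cos\alpha,\qquad\phi_\alpha(G)=\E'\phi(G_\alpha).
\]
The matrices $G_\alpha$ and $\dot G_\alpha$ are independent and standard. Hence $\|\<\nabla\phi(G_\alpha),\dot G_\alpha H\>\|_{\psi_2}\le C\|H\|$ for every $H\in\R^{k\times k}$. Taking $H=I$, integrating in $\alpha$ and using Jensen's inequality gives $\|\phi_\alpha(G)-\phi(G)\|_{\psi_2}\le C\alpha$.

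Now let $H$ be antisymmetric. The Hessian of $\phi$ is self-adjoint and the map $X\mapsto XH$ is skew-adjoint, so their product has trace zero. Gaussian integration by parts therefore gives $\E'\<\nabla\phi(G_\alpha),G'H\>=0$. Since $G\sin\alpha=G'\cos\alpha-\dot G_\alpha$, we get, for $0<\alpha<\pi/2$,
\[
\<\nabla\phi_\alpha(G),GH\>=\cos\alpha\;\E'\<\nabla\phi(G_\alpha),GH\>=-\cot\alpha\;\E'\<\nabla\phi(G_\alpha),\dot G_\alpha H\>.
\]
This has subgaussian norm at most $C\|H\|/\alpha$. As $Ge^{sH}$ has the law of $G$, integrating over $s\in[0,1]$ gives $\|\phi_\alpha(Ge^H)-\phi_\alpha(G)\|_{\psi_2}\le C\|H\|/\alpha$. For $\|H\|\le\pi$, the choice $\alpha=\|H\|^{1/2}/2$ yields $\|\phi(Ge^H)-\phi(G)\|_{\psi_2}\le C\|H\|^{1/2}$.

If $O,O'\in{\rm O}(k)$ have the same determinant, then $O'=Oe^H$ with $H$ antisymmetric and $\|H\|\le\frac\pi2\|O-O'\|$. Otherwise $\|O-O'\|=2$, and Gaussian concentration applies directly. In both cases
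\[
\|\phi(GO)-\phi(GO')\|_{\psi_2}\le C\|O-O'\|^{1/2}.
\]
In the metric $\|O-O'\|^{1/2}$, the group has diameter $\sqrt2$ and $\epsilon$-covering number at most $(C/\epsilon^2)^{k^2}$. Dudley's inequality bounds $\sup_O|\phi(GO)-\phi(G)|$ by $C(k+\zeta)$, and Gaussian concentration bounds $|\phi(G)-\E\phi(G)|$ by $C\zeta$.

\subsubsection{Proof of Lemma \ref{lem:couple}}

Use the metric $d(x,z)=\max_t\|x^t-z^t\|/r_t$ on $(\R^n)^T$. Fix a configuration $\bar w$ and let $G=\sqrt n\,\Gamma$, so that $(\Gamma\bar w^t)_t$ has the law of $Z$. For a nonempty closed set $S$, the function $\phi(G)=d((\Gamma\bar w^t)_t,S)$ is $(T+\zeta)^{-1}$-Lipschitz. By Lemma \ref{lem:rot}, $\sup_O|\phi(GO)-\E\phi|\le C$ with probability at least $1-\pi$.

Suppose $\Pr(x\in S)>2\pi$. Then the event $x\in S$, the event just described and the event in the hypothesis have a common outcome. On it $\phi(GO)\le1$ for some $O$. Hence $\E\phi\le C+1$, and so $\Pr(d(Z,S)\le2C+1)\ge1-\pi$. In every case,
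\[
\Pr(x\in S)\le\Pr(d(Z,S)\le2C+1)+2\pi .
\]
Strassen's theorem gives the coupling.

\subsubsection{Proof of Lemma \ref{lem:err}}

Each event below fails with probability at most $e^{-4\zeta^2}/3$ if the constants are large enough. By standard norm bounds, $\|\Gamma\|\le1+C\varepsilon_n$ and $\|W\|\le C\varepsilon_n$. For a configuration $w$, we set $w^0=0$ and read $f_0(\Gamma w^0)$ as $m^0$.

\emph{A uniform one-step estimate.} We claim that for every configuration $w$ in $\R^{2T}$ there is a configuration $y$ in $\R^n$ such that
\begin{equation}\label{eq:onestep}
f_t(\Gamma w^t)=y^{t+1}+O(\eta),\qquad\Gamma^\sT f_t(\Gamma w^t)=\ob_tw^t+O(\eta)\qquad(0\le t<T).
\end{equation}
Fix a configuration $\bar w$, let $G=\sqrt n\,\Gamma$, and consider the $n\times3T$ matrix
\[
X(G)=\big[\,\tau_*G\mid f_0(\Gamma\bar w^0)\mid\cdots\mid f_{T-1}(\Gamma\bar w^{T-1})\,\big].
\]
It is $L_0$-Lipschitz in Frobenius norm, where $L_0=\tau_*(1+L\sqrt T)$. Put $S=(X^\sT X)^{1/2}$ and $\Sigma=\E X^\sT X$. By the Araki--Yamagami inequality, $S$ is $\sqrt2L_0$-Lipschitz. The Poincar\'e inequality, applied to each entry, gives $\E\|S-\E S\|_F^2\le18T^2L_0^2$. Since $\Sigma-(\E S)^2=\E(S-\E S)^2\succeq0$, the Powers--St{\o}rmer inequality gives
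\[
\|\Sigma^{1/2}-\E S\|_F^2\le\E\|S-\E S\|_F^2 .
\]
Thus $\phi=\|S-\Sigma^{1/2}\|_F$ has mean at most $CTL_0$. By Lemma \ref{lem:rot}, $\phi(GO)\le C\eta$ for all $O$.

Given $w$, choose $O$ with $w^t=O\bar w^t$. Write $X(GO)=VS(GO)$, where $V$ has orthonormal columns; this is possible because $3T\le n$. The matrix
\[
V\Sigma^{1/2}=[\,\tau_*\bar G\mid y^1\mid\cdots\mid y^T\,]
\]
is within $C\eta$ of $X(GO)$, and its Gram matrix is exactly $\Sigma$. So $y$ is a configuration, and the first half of \eqref{eq:onestep} holds. By Stein's lemma, the off-diagonal block of $\Sigma$ gives $\bar G^\sT y^{t+1}=\E\,G^\sT f_t(\Gamma\bar w^t)=\sqrt n\,\ob_t\bar w^t$. Therefore
\[
(GO)^\sT f_t(\Gamma w^t)-\sqrt n\,\ob_t\bar w^t=(GO)^\sT\big(f_t(\Gamma w^t)-y^{t+1}\big)+(GO-\bar G)^\sT y^{t+1}=O(\sqrt n\,\eta),
\]
because $\|GO-\bar G\|\le C\eta/\tau_*$ and $\|y^{t+1}\|\le\tau_*\sqrt n$. Multiplying by the matrix $O/\sqrt n$ proves the second half.

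\emph{Iteration.} The span of $q_1,\dots,q_T,y^1,\dots,y^T$ has dimension at most $2T$. Let $\Pi=\Pi(w)$ be the orthogonal projection onto it, followed by an isometry into $\R^{2T}$ that sends $q_j$ to the $j$-th basis vector for $j\le T$. Then $\Pi m^t=a^{t+1}$ for $t<T$, and $\Pi^\sT c=Qc$ for $c$ supported on the first $T$ coordinates. Moreover $\Phi(w)=(\Pi y^t)_t$ is a configuration.

Put $w_{(j)}=\Phi^j(\bar w)$ and $w_*=w_{(T)}$. Given $s$, take
\[
w^t=w^t_{(T-s+t)},\qquad\Pi_t=\Pi(w_{(T-s+t)}).
\]
With $y$ the configuration attached to $w_{(T-s+t)}$, we obtain $p^{t+1}=\Pi_t(m^t-y^{t+1})=\Pi_t\mu^t+O(\eta)$. Next, $m^t=Qa^{t+1}$, so \eqref{eq:sym}, \eqref{eq:AQ} and \eqref{eq:onestep} give
\[
\xi^{t+1}=Q\big(\Gamma^\sT m^t-\ob_ta^t+Wa^{t+1}\big)=Q\big(\Gamma^\sT\mu^t-\ob_tp^t\big)+O\big(\eta+\varepsilon_n\|a^{t+1}\|\big).
\]
Finally, $\|a^{t+1}\|\le\tau_*\sqrt n+\|\mu^t\|+C\eta$ and $\varepsilon_n\tau_*\sqrt n\le\eta$. This proves \eqref{eq:err}.

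\subsubsection{Proof of Lemma \ref{lem:se}}

The first identity follows by letting $t\to\infty$ in the recursion for $\tau_t$. For large $t$, Stein's lemma gives $\tau_t\ob_t=\E\<\gamma,F_t(\tau_t\gamma)\>/n$. The right side is $L$-Lipschitz in $\tau_t$, so $\bar\tau_t|\ob_t-\bar\ob_t|\le2L|\tau_t-\bar\tau_t|$.

Let $\gamma,\gamma'$ be standard and jointly Gaussian, with cross-covariance $\varrho I$. Let $E_j$ be the squared $L^2$ norm of the $j$-th Hermite component of $F_t(\bar\tau_t\gamma)$. Since $1-\varrho^j\le j(1-\varrho)$,
\[
\E\|F_t(\bar\tau_t\gamma)-F_t(\bar\tau_t\gamma')\|^2=2\sum_j(1-\varrho^j)E_j\le2(1-\varrho)\sum_jjE_j=\lambda_t\,\E\|\bar\tau_t\gamma-\bar\tau_t\gamma'\|^2 .
\]
Apply this with $\gamma=Z^t/\tau_t$ and $\gamma'=Z^{t+2}/\tau_{t+2}$. For $d_t^2=\E\|Z^{t+2}-Z^t\|^2/n$ and large $t$, it gives $d_{t+1}\le\sqrt{\lambda_t}\,d_t+C\vartheta_0^t$. Now use \eqref{eq:prod}. In the homogeneous case take $\gamma'=Z^{t+1}/\tau_{t+1}$.

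\subsubsection{Proof of Lemma \ref{lem:good}}

(a) Fix $t\in\{0,1\}$ and a small $\epsilon'>0$. Let $\mathbf g=(\gamma_0,\gamma_1,\gamma_2)$ consist of independent $\normal(0,I/n)$ vectors. Put $z=\bar\tau_t\sqrt n\,\gamma_0$ and $\gamma_3=F_t(z)/(\bar\tau_{t+1}\sqrt n)$, which is a $C$-Lipschitz function of $\gamma_0$. Let $S(J,\mathbf g)$ be the list
\[
\Tr J/n,\quad\|J\|_F^2/n,\quad\|J\gamma_1\|^2,\quad\|J^\sT\gamma_1\|^2,\quad\|\gamma_3\|^2,\quad\big(\<\gamma_i,J\gamma_j\>\big)_{0\le i,j\le3}.
\]
Let $S_0(\mathbf g)=S(\nabla F_t(z),\mathbf g)$. The first five entries of $\E S_0$ are $\bar\ob_t,\lambda_t,\lambda_t,\lambda_t,1$. The entries $(i,j)=(3,0),(3,3),(0,0),(0,3)$ are $M_{t,11}$, $M_{t,12}$, $\bar\ob_t+M_{t,21}$, $M_{t,22}$. The entries $(1,1)$ and $(2,2)$ are $\bar\ob_t$, and the others vanish.

Let $\mathcal A$ be the set of $\mathbf g$ for which all $\|\gamma_i\|\le2$ and each entry of $S(\cdot,\mathbf g)$ oscillates by at most $\epsilon'$ on $\cJ_t(z,2r)$. By \eqref{eq:reg}, Markov's inequality and the bound $\|B\|_F\le\sqrt{\pi/2}\,\E\|B\gamma\|$, we can choose $r$ so that $\Pr(\mathcal A)\ge1/2$ for large $n$. There is then $\varrho>0$, independent of $n$, such that for $\mathbf g\in\mathcal A$ the set
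\[
\mathcal S(\mathbf g)=\{S(J,\mathbf g'):\ \|\mathbf g'-\mathbf g\|_F\le\varrho,\ J\in\cJ_t(z',r)\}
\]
has $\ell_\infty$-diameter at most $3\epsilon'$. Here $z'$ is the point attached to $\mathbf g'$.

By Gaussian concentration, $\mathbf g$ lies w.h.p.\ within $\varrho$ of any given set of probability at least $1/3$. Apply this to the sets on which an entry of $S_0$ is at most, or at least, its median. We obtain $\mathcal A'\subseteq\mathcal A$, with $\Pr(\mathcal A')\ge1/3$, on which all of $\mathcal S(\mathbf g)$ is within $3\epsilon'$ of the vector of medians. Applying the same fact to $\mathcal A'$ shows that $S_0$ is w.h.p.\ within $3\epsilon'$ of the medians. Since $S_0$ is bounded in $L^2$, the medians are within $4\epsilon'$ of $\E S_0$. Hence $\mathcal S(\mathbf g)$ is within $7\epsilon'$ of $\E S_0$ for all $\mathbf g\in\mathcal A'$.

Let $\phi(G)$ be the distance from the first three columns of $G=\sqrt n\,\Gamma$ to $\sqrt n\,\mathcal A'$. Then $\E\phi\le C$. Use Lemma \ref{lem:rot} with $\zeta$ a small multiple of $\varrho\sqrt n$. Except with exponentially small probability, $\|\Gamma\|\le2$ and $(\Gamma c,\Gamma p,\Gamma p')$ is within $\varrho$ of $\mathcal A'$ for all orthonormal triples $c,p,p'$. Reading off the entries of $S$ gives \eqref{eq:G1}--\eqref{eq:G3} with error $C\sqrt{\epsilon'}$.

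(b) Let $w(z,r)=\E_\gamma\sup_{J,J'\in\cJ_t(z,r)}\|(J-J')^\sT\gamma\|$. By \eqref{eq:reg}, for small $r$ the set $\{z:w(z,2r)\le\omega\sqrt n\}$ has probability at least $1/2$ under $\normal(0,\bar\tau_t^2I)$. By Lemma \ref{lem:rot}, w.h.p.\ every $z_t(c)$ is within $r\sqrt n$ of this set. Then $w(z_t(c),r)\le\omega\sqrt n$.

\subsubsection{Proof of Lemma \ref{lem:red}}

Write $\nu_t=\nu_t(c_t)$ and $E_t=\epsilon_0N_t+\chi_t$, and set
\[
y_t=\big(\<c_t,p^t\>,\<\nu_t,\xi^t\>\big)^\sT\in\R^2,\qquad\xi_\perp^t=\xi^t-\<\nu_t,\xi^t\>\nu_t .
\]
By \eqref{eq:G3},
\[
\Gamma^\sT\mu^t-\bar\ob_tp^t=\big((M_ty_t)_2+O(\|\xi_\perp^t\|)\big)c_t+P_{c_t}\Gamma^\sT J_t\xi_\perp^t+O(E_t).
\]
Multiply by $Q$, and use $Qc_t=\nu_{t+1}+O(\epsilon_0)$ together with \eqref{eq:G2}. This controls both components of $\xi^{t+1}$. Next, by \eqref{eq:G3},
\[
\<c_{t+1},p^{t+1}\>=\<\nu_t,\mu^t\>+O(E_t)=(M_ty_t)_1+O(\|\xi_\perp^t\|+E_t).
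\]
Finally $\|p^{t+1}\|\le\|\mu^t\|+E_t$, and \eqref{eq:G2} bounds $\|J_t\Gamma P_{c_t}p^t\|$. Altogether,
\begin{align*}
\|\xi_\perp^{t+1}\|&\le\sqrt{\lambda_t}\,\|\xi_\perp^t\|+CE_t,\\
y_{t+1}&=M_ty_t+O(\|\xi_\perp^t\|+E_t),\\
\|p^{t+1}\|&\le\sqrt{\lambda_t}\,\|p^t\|+C(\|y_t\|+\|\xi_\perp^t\|+E_t).
\end{align*}
Solve these in order using \eqref{eq:prod}. Polynomial factors are absorbed by passing to $\vartheta'=(1+\vartheta_1)/2$, and we get
\[
N_t\le B_t\equiv C(\vartheta')^{t-s}N_s+C\sum_{j=s}^{t-1}(\vartheta')^{t-1-j}E_j ,
\]
with $C$ independent of $\epsilon_0\le1$. Thus $B_{t+1}\le(\vartheta'+C\epsilon_0)B_t+C\chi_t$. Choose $\epsilon_0$ so that $\vartheta_2=\vartheta'+C\epsilon_0<1$.

\subsubsection{Proof of Lemma \ref{lem:contr}}

We first treat Jacobians that are independent of the matrix.

\begin{lem}\label{lem:free}
Let $(D_t)$ be deterministic and $2$-periodic, with $\|D_t\|\le L$ and $\|D_0\|_F\|D_1\|_F\le\vartheta_1^2n$. Let $\tilde\ob_t=\Tr D_t/n$ and $\tilde A\sim\GOE(n)$, and fix $R$. Then w.h.p., uniformly in the choice of $D_0,D_1$, every solution of
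\begin{equation}\label{eq:bulk}
\tilde\mu^t=D_t\tilde\delta^t,\qquad\tilde\delta^{t+1}=\tilde A\tilde\mu^t-\tilde\ob_t\tilde\mu^{t-1}
\end{equation}
satisfies $\|\tilde\delta^t\|+\|\tilde\mu^{t-1}\|\le C\vartheta_2^t(\|\tilde\delta^0\|+\|\tilde\mu^{-1}\|)$ for $t\le R$. The constant $C$ does not depend on $R$.
\end{lem}

\begin{proof}
The propagator of \eqref{eq:bulk} consists of fixed polynomials in $\tilde A$, $D_t$ and $\tilde\ob_tI$. By (T5) in Appendix \ref{app:tools}, it suffices to prove the bound when $\tilde A$ is replaced by the operator $\ell+\ell^*$, where $\ell^*B\ell=\Tr B/n$ for every matrix $B$. Put $\tilde\xi^t=\tilde\delta^t-\ell\tilde\mu^{t-1}$. The Onsager term cancels exactly:
\[
\tilde\mu^t=D_t\ell\tilde\mu^{t-1}+D_t\tilde\xi^t,\qquad\tilde\xi^{t+1}=\ell^*\tilde\mu^t-\tilde\ob_t\tilde\mu^{t-1}=\ell^*D_t\tilde\xi^t .
\]
Since $\|D_t\ell\|=\|\ell^*D_t\|=\|D_t\|_F/\sqrt n$, the propagator has norm at most $C(1+t)\vartheta_1^t\le C'\vartheta_2^t$. Uniformity follows because (T5) applies to every sequence of matrices.
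\end{proof}

We will choose, in this order, the block length $R$, an accuracy $\kappa\le\epsilon_0$, a width $\omega$, the radius $r_*$, and $T_0$. Constants $C$ depend on none of these, and constants $B$ depend only on $R$. The radius $r_*$ is small enough for Lemma \ref{lem:good}(a) with $\epsilon=\kappa$ and for Lemma \ref{lem:good}(b) with $\omega$. The time $T_0$ is large enough that \eqref{eq:burn} gives $\|Qc_{t+1}-\nu_t\|\le\epsilon_0$. Normalize $\|\delta^0\|+\|\mu^{-1}\|=1$.

\emph{Step 1: the bulk part.} Let $P^\perp$ project onto $\{q_1,\dots,q_{k_0}\}^\perp$. Take an independent $A'\sim\GOE(n)$ and put
\[
\tilde A=A'+P^\perp(A-A')P^\perp .
\]
By Lemma \ref{lem:cond}, $\tilde A\sim\GOE(n)$ is independent of the first $k_0$ steps. Let $\mathfrak S$ be the $\sigma$-algebra generated by these steps and $A'$. The range of $A-\tilde A$ lies in the $\mathfrak S$-measurable space
\[
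\mathcal H={\rm span}\{q_j,\ (A-A')q_j:\ j\le k_0\},\qquad\dim\mathcal H\le2k_0 .
\]

Let $D_t$ be the element of $\cJ_t(z_t,r_*)$ of least Frobenius norm. It is independent of $\tilde A$. By \eqref{eq:G1}, if $\kappa$ is small then w.h.p.\ it satisfies the hypotheses of Lemma \ref{lem:free}, and $|\tilde\ob_t-\bar\ob_t|\le\kappa$. We work on the event where this holds, the conclusion of Lemma \ref{lem:free} holds, and $\|A\|,\|\tilde A\|\le3$.

Given a solution of \eqref{eq:lin}, solve \eqref{eq:bulk} with the same initial condition. The differences $\hat\delta=\delta-\tilde\delta$ and $\hat\mu=\mu-\tilde\mu$ start from zero and satisfy
\begin{equation}\label{eq:hat}
\hat\mu^t=D_t\hat\delta^t+\phi^t,\qquad\hat\delta^{t+1}=A\hat\mu^t-\bar\ob_t\hat\mu^{t-1}+\psi^t+O(\kappa),
\end{equation}
where $\phi^t=(J_t-D_t)\delta^t$ and $\psi^t=(A-\tilde A)\tilde\mu^t$.

\emph{Step 2: the forcing has small entropy.} We have $\psi^t\in\mathcal H$ and $\|\psi^t\|\le C\vartheta_2^t$. The vector $\phi^t$ lies in the $\mathfrak S$-measurable set
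\[
\{(J-D_t)y:\ J\in\cJ_t(z_t,r_*),\ \|y\|\le B\}.
\]
By Lemma \ref{lem:good}(b), w.h.p.\ this set has Gaussian width at most $B\omega\sqrt n$. Condition on $\mathfrak S$ within this event. By Sudakov's inequality there is a set $\mathcal N$ of sequences $(\check\phi^t,\check\psi^t)_{t<R}$ that approximates every possible forcing to within $\kappa$ in each term, and
\[
\log|\mathcal N|\le B\omega^2n/\kappa^2+o(n).
\]

For each element of $\mathcal N$, define from zero initial conditions
\[
\check\mu^t=D_t\check\delta^t+\check\phi^t,\qquad\check\delta^{t+1}=A\check\mu^t-\bar\ob_t\check\mu^{t-1}+\check\psi^t .
\]
The vectors $\check\mu^0,\dots,\check\mu^{R-1}$ are adaptive queries. Append them to the first $k_0$ queries. Lemma \ref{lem:cond} then gives matrices $Q,\Gamma,W$ with $k_0+R$ columns, one triple for each element of $\mathcal N$.

Consider the conditional probabilities, given $\mathfrak S$, that $\Gamma$ is not $(\kappa,r_*)$-good and that $\|W\|>\kappa$. They are the same for all elements of $\mathcal N$. Their expectations are at most $e^{-c_2n}$ for large $n$, where $c_2>0$ depends on $\kappa$ but not on $\omega$, $r_*$ or $T_0$. Choose $\omega$ so that $|\mathcal N|\le e^{c_2n/2}$. By a union bound, w.h.p.\ all the matrices $\Gamma$ are good and all the matrices $W$ have norm at most $\kappa$.

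\emph{Step 3: the forced part decays.} Given a solution of \eqref{eq:lin}, choose an element of $\mathcal N$ that approximates its forcing. Comparing with \eqref{eq:hat} gives $\|\check\delta^t-\hat\delta^t\|+\|\check\mu^{t-1}-\hat\mu^{t-1}\|\le B\kappa$ for $t\le R$. Since $\hat\mu^t=J_t\hat\delta^t+(J_t-D_t)\tilde\delta^t$, it follows that
\[
\|\check\mu^t-J_t\check\delta^t\|\le C\vartheta_2^t+B\kappa .
\]
Put $p^t=Q^\sT\check\mu^{t-1}$ and $\xi^t=\check\delta^t-\Gamma p^t$. By \eqref{eq:AQ},
\[
p^{t+1}=Q^\sT\check\mu^t,\qquad\xi^{t+1}=Q\big(\Gamma^\sT\check\mu^t-\bar\ob_tp^t+Wp^{t+1}\big)+\check\psi^t .
\]
So Lemma \ref{lem:red} applies with $\Pi_t=Q^\sT$, $N_0=0$ and $\chi_t=C\vartheta_2^t+B\kappa$. It gives $N_R\le CR\vartheta_2^{R-1}+B\kappa$. We have $\|\check\delta^R\|+\|\check\mu^{R-1}\|\le3N_R$. Adding the bulk part,
\[
\|\delta^R\|+\|\mu^{R-1}\|\le CR\vartheta_2^{R-1}+B\kappa .
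\]
Choose $R$ so that the first term is at most $1/4$, and then $\kappa$ so that the second is at most $1/4$.

\section{Proof of Theorems \ref{thm:asym1} and \ref{thm:asym2} (Asymmetric AMP)}\label{sec:asym}

We use the embedding of \cite[Section 6]{BMN}. Take $B\sim\GOE(m)$ and $B'\sim\GOE(n)$, independent of each other and of $A$. Write $x=(x_{(1)},x_{(2)})\in\R^m\times\R^n$, and set
\[
A_s=\sqrt{\frac mN}\begin{pmatrix}B&A\\A^\sT&\sqrt{n/m}\,B'\end{pmatrix},\quad
f_{2t}(x)=\sqrt{\frac Nm}\begin{pmatrix}0\\e_t(x_{(2)})\end{pmatrix},\quad
f_{2t+1}(x)=\sqrt{\frac Nm}\begin{pmatrix}g_t(x_{(1)})\\0\end{pmatrix}.
\]
Then $A_s\sim\GOE(N)$, and each $f_t$ is $L_*$-Lipschitz. Start from $x^0=(0,u^0)$. By induction, $x^{2t}_{(2)}=u^t$ and $x^{2t+1}_{(1)}=v^t$. Since $K_{s,t}=0$ when $s-t$ is odd, $(Z^{2t}_{(2)},Z^{2t+1}_{(1)})_t$ has the law of $(U^t,V^t)_t$. Theorem \ref{thm:sym1} with horizon $2T$ gives Theorem \ref{thm:asym1}.

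Assumptions (B1)--(B3) give (A1)--(A3), with $\bar\tau_0=\bar\tau$ and $\bar\tau_1=\bar\sigma$. Substituting in \eqref{eq:M}, we find $\lambda_0=\lambda(e,\bar\tau)$ and $M_0=SM(e,\bar\tau)S^{-1}$, where $S={\rm diag}(\sqrt{N/m},1)$. The same formulas relate $\lambda_1,M_1$ to $(g,\bar\sigma)$. Thus (B4) gives (A4), and Theorem \ref{thm:sym2} gives Theorem \ref{thm:asym2}.

\section{Applications}\label{sec:app}

\subsection{The TAP equations}

\begin{coro}\label{cor:sk}
Assume ${\sf h}>0$ and $\lambda_{\rm AT}<1$. Then w.h.p.\ the iteration \eqref{eq:tap} converges to a solution of
\[
s^\infty=\tanh\big({\sf h}+\beta As^\infty-\beta^2(1-q)s^\infty\big),
\]
with $\|s^t-s^\infty\|\le C\vartheta^t\sqrt n$ for all $t$. Moreover, there is a coupling with $Z\sim\normal(0,\beta^2qI_n)$ under which w.h.p.\ $\|s^\infty-\tanh({\sf h}+Z)\|\le C(\log n)^{3/2}$.
\end{coro}

\begin{proof}
This is \eqref{eq:sym} with $m^t=\beta s^t$, $f_0\equiv\beta\sqrt q\,{\bf 1}$, and $f_t(x)=\beta\tanh({\sf h}+x)$ for $t\ge1$. We have $\tau_t\equiv\tau=\beta\sqrt q$, $\ob_t=\beta(1-q)$ and $\lambda_t=\lambda\equiv\lambda_{\rm AT}$. Regularity follows from Proposition \ref{prop:reg}(a). By the homogeneous case of Theorem \ref{thm:sym2}, it remains to show that $\spr(M)<1$.

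Let $\gamma$ be scalar and $y=\tanh({\sf h}+\tau\gamma)$. Gaussian integration by parts gives $M_{11}=M_{22}=\alpha$, where
\[
\alpha=\frac{\E[(\gamma^2-1)y^2]}{2q}=\lambda-2\beta^2\,\E[y^2(1-y^2)],
\]
and also $M_{12}=(\lambda-\alpha)/(2\beta q)$ and $M_{21}=-2\beta q\alpha$. Hence $\Tr M=2\alpha$, $\det M=\alpha\lambda$ and $\alpha\le\lambda$.

For a lower bound on $\alpha$, let $Y=\tanh({\sf h}+\tau|\gamma|)$. Then $Y\ge|y|$, with equality when $\gamma\ge0$, and $Y$ increases with $|\gamma|$. By Chebyshev's association inequality,
\[
\E[\gamma^2y^2]\ge\tfrac12\E[\gamma^2Y^2]\ge\tfrac12\E Y^2\ge q/2 .
\]
So $\alpha\ge-1/4$. For $-1/4\le\alpha\le\lambda<1$ we have $|\alpha\lambda|<1$ and $1+\alpha\lambda>2|\alpha|$. These are the conditions for both roots of $z^2-2\alpha z+\alpha\lambda$ to lie in the open unit disk.
\end{proof}

For $\lambda_{\rm AT}>1$ the geometric bound is false, by the result of \cite{Bol} recalled at \eqref{eq:AT}. Only the line $\lambda_{\rm AT}=1$ is left untreated.

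\subsection{Least squares over a convex set}

Consider \eqref{eq:cs}, with $m/n\to\delta\in(0,\infty)$ and with $\sigma_0=\|\theta_0\|/\sqrt m$ and $\sigma_w=\|w\|/\sqrt m$ bounded. Let $\mathcal C$ be the tangent cone of $\mathcal K$ at $\theta_0$. Assume that its statistical dimension satisfies $\E\|{\sf P}_{\mathcal C}\gamma\|^2\le\rho m$ for a fixed $\rho<1$. Put $p(u)={\sf P}_{\mathcal K}(\theta_0+u)-\theta_0$ and $\psi(\tau)^2=\E\|p(\tau\gamma)\|^2/m$. State evolution and the Onsager coefficient are, for $t\ge1$,
\[
\tau_t^2=\sigma_w^2+\sigma_{t-1}^2,\qquad\sigma_t=\psi(\tau_t),\qquad b_t=\E\,\dv p(\tau_t\gamma)/m .
\]

\begin{coro}\label{cor:cs}
We have $\sigma_t^2\le\rho^t\sigma_0^2+\rho\sigma_w^2/(1-\rho)$, and $(\tau_t,\sigma_t)$ converges to a limit $(\bar\tau,\bar\sigma)$.
\begin{enumerate}[label=(\alph*)]
\item For every $\mathcal K$, $1\le T\le n/6$ and $1\le\zeta\le\sqrt n$, with probability at least $1-2e^{-\zeta^2}$,
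\[
\max_{t\le T}\big|\,\|\hat\theta^t-\theta_0\|-\sigma_t\sqrt m\,\big|\le C^T\zeta .
\]
\item Suppose in addition that $\liminf_n\bar\sigma>0$ and that $p$ is regular at scale $\bar\tau$. Then w.h.p.\ $\hat\theta^t$ converges geometrically to a minimizer of $\|y-A\theta\|^2$ over $\mathcal K$, and
\[
\sup_{t\ge0}\big|\,\|\hat\theta^t-\theta_0\|-\sigma_t\sqrt m\,\big|\le C(\log n)^{3/2}.
\]
\end{enumerate}
\end{coro}

\begin{proof}
This is \eqref{eq:amp} with $u^{t+1}=\hat\theta^t+A^\sT r^t-\theta_0$, $v^t=r^t-w$, $g_t(v)=v+w$, $e_0\equiv\theta_0$, and $e_t=-p$ for $t\ge1$. Since $\theta_0\in\mathcal K$ and $p(u)\in\mathcal C$,
\[
\|p(u)\|^2\le\<u,p(u)\>\le\|{\sf P}_{\mathcal C}u\|\,\|p(u)\| .
\]
With Stein's lemma this gives $\psi(\tau)^2/\tau^2\le\E\,\dv p(\tau\gamma)/m\le\rho$, and the bound on $\sigma_t^2$ follows.

Almost everywhere, $D=\nabla p(u)$ is symmetric with $0\preceq D\preceq I$. The map $p$ is constant on the ray from $p(u)$ through $u$, so $Du=Dp(u)$. Hence $\psi\psi'=\E\<p,Dp\>/(m\tau)\in[0,\psi^2/\tau]$, and $\psi$ is $\sqrt\rho$-Lipschitz. The recursion for $\tau_t$ is therefore a contraction. Part (a) follows from Theorem \ref{thm:asym1} and the concentration of $\|p(U^t)\|$.

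For (b), assumptions (B1)--(B3) now hold. At scale $\bar\tau$, put $s=\bar\sigma/\bar\tau$, $a=\E\<p,Dp\>/(m\bar\tau^2)$ and $b=\E\,\Tr D/m$. Then $0\le a\le s^2\le b\le\rho$. We have $\lambda(g,\bar\sigma)=1$ and $\lambda(e,\bar\tau)\le b$. Using $Du=Dp(u)$ once more,
\[
M(g,\bar\sigma)M(e,\bar\tau)=\begin{pmatrix}s&1\\0&s\end{pmatrix}\begin{pmatrix}a/s&-a/s^2\\b-a&a/s\end{pmatrix}=\begin{pmatrix}b&0\\s(b-a)&a\end{pmatrix}.
\]
So (B4) holds and Theorem \ref{thm:asym2} applies. The limit satisfies $\hat\theta={\sf P}_{\mathcal K}\big(\hat\theta+A^\sT(y-A\hat\theta)/(1-b)\big)$, which is the optimality condition for least squares over $\mathcal K$. The last bound follows from the concentration of $\|p(U^t)\|$ for $t\le C\log n$, and from geometric convergence for larger $t$.
\end{proof}

\appendix

\section{Some useful tools}\label{app:tools}

\begin{enumerate}[label=\textbf{(T\arabic*)}]
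\item \emph{Gaussian concentration} \cite{Ver}. A $1$-Lipschitz function $\phi$ of a standard Gaussian vector has variance at most $1$, and $\Pr(|\phi-\E\phi|>\zeta)\le2e^{-\zeta^2/2}$. For $\Gamma,W$ as in Lemma \ref{lem:cond} and $\zeta\ge1$, both $\|\Gamma\|-1$ and $\|W\|$ are at most $C(\sqrt k+\zeta)/\sqrt n$ with probability at least $1-e^{-\zeta^2}$. The norm of a $\GOE(n)$ matrix tends to $2$ in probability.

\item \emph{Dudley and Sudakov} \cite{Ver}. Let $N(\epsilon)$ denote covering numbers. If a continuous process has subgaussian increments with respect to a metric, then its oscillation is at most $C(\int_0^\infty\sqrt{\log N(\epsilon)}\,d\epsilon+\zeta\,{\rm diam})$ with probability at least $1-2e^{-\zeta^2}$. For $S\subseteq\R^n$ with the Euclidean metric, $\epsilon\sqrt{\log N(\epsilon)}$ is at most $C$ times the Gaussian width $\E\sup_{v\in S}\<\gamma,v\>$.

\item \emph{Matrix square roots.} For matrices of the same size, $\|(X^\sT X)^{1/2}-(Y^\sT Y)^{1/2}\|_F\le\sqrt2\|X-Y\|_F$ (Araki--Yamagami \cite{AY}). For $B,B'\succeq0$, $\|B^{1/2}-B'^{1/2}\|_F^2$ is at most the trace norm of $B-B'$ (Powers--St{\o}rmer \cite{PS}).

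\item \emph{Strassen's theorem} \cite[Theorem 11.6.2]{Dud}. Let $X,Z$ take values in a Polish space. If $\Pr(X\in S)\le\Pr(d(Z,S)\le a)+b$ for all closed $S$, then some coupling has $\Pr(d(X,Z)>a)\le b$.

\item \emph{Strong asymptotic freeness} \cite[Theorem 4.2]{FSW}. Let $\tilde A\sim\GOE(n)$, and let $\mathbf D$ be a fixed number of deterministic $n\times n$ matrices of bounded norm. Let $s$ be a semicircular element free from $(M_n(\mathbb C),\Tr/n)$, in a $C^*$-algebra with faithful trace. For each fixed self-adjoint $*$-polynomial $P$ and each $\epsilon>0$, almost surely for large $n$ the spectrum of $P(\tilde A,\mathbf D)$ lies within $\epsilon$ of that of $P(s,\mathbf D)$. Applying this to $P^*P$ gives $\|P(\tilde A,\mathbf D)\|\le\|P(s,\mathbf D)\|+o(1)$ for every $*$-polynomial $P$.

We use the Fock space model of $s$; see \cite{Shl}. Let $H=L^2(M_n(\mathbb C),\Tr/n)$. Let matrices act on $\bigoplus_{j\ge1}H^{\otimes j}$ by left multiplication on the first factor, and put $\ell v=I\otimes v$. Then $\ell^*B\ell=\Tr B/n$. In the vector state of $I\in H$, the operator $\ell+\ell^*$ is semicircular and free from $M_n(\mathbb C)$. Under a faithful trace the norm is determined by moments, so $\|P(s,\mathbf D)\|\le\|P(\ell+\ell^*,\mathbf D)\|$.
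\end{enumerate}

\section{Proof of Proposition \ref{prop:reg}}\label{app:reg}

By convexity it suffices to bound $B=\nabla h(x)-\nabla h(Z)$, uniformly over almost all $x$ with $\|x-Z\|<r\sqrt d$. In both parts we let $d\to\infty$, then $r\to0$, and then an auxiliary parameter $\kappa\to0$.

(a) Let $o_j$ be the essential oscillation of $\nabla\varphi_j$ on the ball of radius $\kappa$ around $(Z+\theta)_{S_j}$. The densities of these centers are dominated by a common integrable function. By dominated convergence, $\E o_j^2\to0$ as $\kappa\to0$, uniformly in $j$ and $d$. At most $Cr^2d/\kappa^2$ indices $j$ have $\|(x-Z)_{S_j}\|\ge\kappa$. Hence
\[
\|B\|_F^2\le\sum_jo_j^2+Cr^2d/\kappa^2 .
\]
The matrix $B$ has bounded entries, and boundedly many nonzero entries in each row and column. By Cauchy--Schwarz, $\|Bv\|^2+\|B^\sT v\|^2\le C\|B\|_F\|v\|_4^2$. Since $\E\|v\|_4^4\le Cd$ for $v\in\{\gamma,Z,h(Z)\}$, we obtain \eqref{eq:reg}.

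(b) Write $\hat V=\left(\begin{smallmatrix}0&V\\V^\sT&0\end{smallmatrix}\right)$ and $H(X)=(\hat X+\hat\Theta)/\sqrt{d_1}$. For a kernel $k$ and a symmetric matrix $H=\sum_as_aP_a$, with spectral projections $P_a$, let $k_H(V)=\sum_{a,b}k(s_a,s_b)P_a\hat VP_b$. By the Daleckii--Krein formula \cite{Bha}, for almost every $X$ the Jacobian $\nabla h(X)$ is self-adjoint, and it maps $V$ to the off-diagonal block of $\varphi^{[1]}_{H(X)}(V)$. Here $\varphi^{[1]}$ is the divided difference of $\varphi$, which is bounded by its Lipschitz constant $L$.

Fix $R$ such that w.h.p.\ $\|H(Z)\|\le R-1$. Let $I$ be $[-R,R]$ minus the open $\kappa$-neighborhoods of the exceptional points of $\varphi$. Then $\varphi^{[1]}$ is continuous on $I^2$. A Lipschitz partition of unity gives a finite sum $k(s,s')=\sum k_{ij}\chi_i(s)\chi_j(s')$, with $|k|\le L$ everywhere and $|k-\varphi^{[1]}|\le\kappa$ on $I^2$. If $N(H)$ counts the eigenvalues of $H$ outside $I$, then
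\[
\|(k-\varphi^{[1]})_H(V)\|_F\le C\big(\kappa\sqrt{d_1}+\sqrt{N(H)}\big)\|V\|,\qquad\|k_H(V)-k_{H'}(V)\|_F\le C_\kappa\|H-H'\|_F\|V\| .
\]
The second bound uses $\|\chi(H)-\chi(H')\|_F\le{\rm Lip}(\chi)\|H-H'\|_F$.

Let $N_\kappa$ count the eigenvalues of $H(Z)$ within $\kappa$ of $\R\setminus I$. We have $\|H(X)-H(Z)\|_F\le Cr\sqrt{d_1}$, so the Hoffman--Wielandt inequality gives $N(H(X))\le N_\kappa+Cr^2d_1/\kappa^2$. Therefore
\[
\|BV\|_F\le C\big(\kappa\sqrt{d_1}+\sqrt{N_\kappa}+C_\kappa r\sqrt{d_1}\big)\|V\| .
\]
For $V\in\{\gamma,Z,h(Z)\}$ we have $\E\|V\|^2\le Cd_1$. It remains to show that $\lim_{\kappa\to0}\limsup_d\E N_\kappa/d_1=0$.

Suppose not. Take a subsequence along which $\kappa\to0$ and $\E N_\kappa/d_1$ stays bounded below. Refine it so that $\tau$, $d_1/d_2$ and the singular value distribution of $\Theta/\sqrt{d_1}$ converge. By \cite{DSa,DSb}, the singular value distribution of $(Z+\Theta)/\sqrt{d_1}$ then converges to a deterministic law that has a density on $(0,\infty)$. But this law would have an atom at an exceptional point of $\varphi$, a contradiction.

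\end{document}
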